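\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Kirszbraun Theorem for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chandgotia, Pak and Tassy proved that all $1$-Lipschitz maps from subsets of
$\Z^d$ to a graph~$H$ have $1$-Lipschitz extensions to $\Z^d$ if and only if any
$2d$ pairwise intersecting balls in~$H$ have a common vertex. We give a short
proof. It rests on one observation: in a smallest map that cannot be extended by
one point, every point of the domain is the unique minimum or the unique maximum
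of some coordinate. We also apply the argument to other domain graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Extending a Lipschitz map by one point is a problem about intersecting balls.
Each point of the domain confines the new value to a ball, and all these balls
must have a point in common. A Helly-type hypothesis may control only a bounded
number of balls, while the domain can be arbitrarily large.

For maps from the lattice $\Z^d$ to a graph, this gap was closed by Chandgotia,
Pak and Tassy~\cite{CPT}, who showed that $2d$ balls suffice. Our goal is a
simpler proof of their theorem. They transform an arbitrary finite domain, by two
nested inductions, into one with few relevant points. We show directly that a
smallest counterexample has at most $2d$ points.

\subsection{Main results}
Graphs are nonempty, connected and simple, and may have infinite degrees. A graph
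$H$ carries its path metric~$d_H$, and $B_r(v)$ is the closed ball of radius~$r$
about~$v$. The path metric of $\Z^d$ is given by the $\ell_1$ norm, which we
denote by $\|\cdot\|$.

Following~\cite{CPT}, we call a metric space $Y$ \emph{$X$-Kirszbraun} if every
$1$-Lipschitz map from a subset of $X$ to $Y$ extends to a $1$-Lipschitz map
$X\to Y$. A graph is \emph{$(n,2)$-Helly} if any $n$ pairwise intersecting balls
of radius at least~$1$, not necessarily distinct, have a common vertex.

\begin{thm}[Main theorem, \cite{CPT}]\label{t:main}
For every $d\ge 1$, a graph is $\Z^d$-Kirszbraun if and only if it is
$(2d,2)$-Helly.
\end{thm}

The substance of the theorem lies in the following statement, which assumes
nothing about the target.

\begin{thm}\label{t:small}
Let $Y$ be a nonempty metric space that is not $\Z^d$-Kirszbraun. Then there are
a set $A\subset\Z^d$ with $|A|\le 2d$, a $1$-Lipschitz map $f:A\to Y$ and a point
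$b\in\Z^d\setminus A$, such that $f$ has no $1$-Lipschitz extension to
$A\cup\{b\}$.
\end{thm}

The bound $2d$ is sharp, as shown by an example from~\cite[\S4.3]{CPT}. For
$d\ge2$, let $Y$ be the complete graph $K_{2d}$ with a perfect matching removed.
Each ball of radius at least~$1$ misses at most one vertex, so a $1$-Lipschitz
map on fewer than $2d$ points can always be extended by one point. A bijection
from the $2d$ neighbors of the origin onto~$Y$ is $1$-Lipschitz, and cannot be
extended to the origin.

\subsection{Structure of the paper}
Section~\ref{s:back} describes earlier work and what we take from it. Both
theorems are proved in Section~\ref{s:proof}, which is self-contained; the new
step is Proposition~\ref{p:key}. Section~\ref{s:appl} gives two applications, and
Section~\ref{s:fin} collects final remarks.

\section{Motivation and background}\label{s:back}

The subject begins with Kirszbraun's theorem on Lipschitz maps between Euclidean
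spaces~\cite{Kir}, which Valentine~\cite{Val} derived from Helly's theorem.
Aronszajn and Panitchpakdi~\cite{AP} characterized, by an intersection property of
balls, the targets for which extension is possible from every domain. The discrete
counterparts of these spaces are the Helly graphs, surveyed in~\cite[\S3]{BC}. The
domain $\Z^d$ arises in the study of tilings and height functions. For example,
Menz and Tassy~\cite{MT} used an extension theorem for homomorphisms from $\Z^d$ to
a regular tree to prove a variational principle.

The only earlier proof of Theorem~\ref{t:main} known to us is the original
one~\cite[\S3]{CPT}. It fixes the point $b$ to be added, places it at the origin,
and proceeds by induction on the size of a finite domain~$A$. Inside each step runs
a second induction, on the total number of nonzero coordinates in~$A$. A point
chosen by the pigeonhole principle is projected to a coordinate hyperplane, the
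outer hypothesis provides a value at the projection, and redundant points are
discarded. This is repeated until the domain is small or lies on the coordinate
axes.

We keep two ideas from that proof. A point is redundant if another point of the
domain lies between it and~$b$ (Lemma~\ref{l:between} below,
cf.~\cite[Prop.~3.2]{CPT}), and an auxiliary point can be added to create such
redundancy. The easy ``only if'' direction is also theirs, and
Theorem~\ref{t:small} is implicit in their argument for finite domains.

What is new is that we let $b$ vary. Given a point $p$ of the domain, we take
$b$ to be the point \emph{nearest to~$p$} at which extension fails. A value at a
neighbor of $b$ is then available for free, and this one neighbor makes a whole
half-space redundant. No sequence of projections is needed, and the domain is
never brought to the axes. The number $2d$ appears as the number of sides of its
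bounding box.

The reduction to finite domains is stated in~\cite{CPT} without proof. It is
immediate when the balls of $H$ are finite. To cover all graphs we use Dickson's
lemma~\cite{Dic}, and recall its proof.

\section{Proof of the main theorem}\label{s:proof}

\subsection{Obstructions}
Fix a nonempty metric space $(Y,\rho)$. Let $A\subset\Z^d$ and let $f:A\to Y$ be
$1$-Lipschitz. Call a point $b\in\Z^d$ \emph{bad} for $f$ if no $y\in Y$ satisfies
\begin{equation}\label{eq:ext}
\rho\bigl(y,f(a)\bigr)\,\le\,\|a-b\| \qquad \text{for all } a\in A.
\end{equation}
Thus $b$ is bad exactly when $f$ has no $1$-Lipschitz extension to $A\cup\{b\}$;
in particular, points of $A$ are not bad. We call $f$ an \emph{obstruction} if it
has a bad point, and we call $|A|$ its \emph{size}.

A point $c$ lies \emph{between} $a$ and $b$ if $\|a-b\|=\|a-c\|+\|c-b\|$. We allow
$c=a$.

\begin{lemma}\label{l:between}
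Let $b$ be bad for $f:A\to Y$. Suppose that $M\subset A$ contains, for every
$a\in A$, a point between $a$ and~$b$. Then $b$ is bad for $f|_M$.
\end{lemma}

\begin{proof}
If $c\in M$ lies between $a$ and $b$, and $\rho(y,f(c))\le\|c-b\|$, then
$\rho(y,f(a))\le\|c-b\|+\|a-c\|=\|a-b\|$. So \eqref{eq:ext} for $M$ implies
\eqref{eq:ext} for~$A$.
\end{proof}

\begin{lemma}\label{l:finite}
Every obstruction restricts to an obstruction of finite size.
\end{lemma}

\begin{proof}
Translate a bad point to the origin. In each of the $2^d$ closed orthants, order
the points of $A$ by setting $c\preceq a$ if $|c_k|\le|a_k|$ for all~$k$; in that
case $c$ lies between $a$ and~$0$. Every point is above a minimal one, so by
Lemma~\ref{l:between} we may keep only the minimal points of each orthant. These
are finite in number (Dickson's lemma). Indeed, from an infinite sequence of
distinct minimal points we could extract, one coordinate at a time, a subsequence
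along which every $|a_k|$ is nondecreasing, and its terms would be comparable.
\end{proof}

\subsection{Smallest obstructions}

\begin{prop}\label{p:key}
Let $f:A\to Y$ have the smallest size among all obstructions. Then every $p\in A$
is the unique minimum or the unique maximum of some coordinate on~$A$. In
particular, $|A|\le 2d$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:finite}, $A$ is finite. Fix $p\in A$, and let $b$ be a bad point
for $f$ nearest to~$p$. Since $b\ne p$, we have $p_k\ne b_k$ for some~$k$. Suppose
that $p_k<b_k$, and put
\[
c\,=\,b-e_k\,,\qquad S\,=\,\{a\in A \,:\, a_k<b_k\},
\]
where $e_k$ is the $k$-th unit vector. The point $c$ is nearer to $p$ than $b$ is,
so it is not bad, and $f$ has a $1$-Lipschitz extension $g$ to $A\cup\{c\}$. The
point $b$ is still bad for~$g$.

Now $c$ lies between $b$ and every point of~$S$. By Lemma~\ref{l:between}, the
restriction of $g$ to $(A\setminus S)\cup\{c\}$ is an obstruction. Its size is
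$|A|-|S|+1$, so minimality gives $S=\{p\}$. Hence $p$ is the unique minimum of the
$k$-th coordinate on~$A$. If instead $p_k>b_k$, then by symmetry $p$ is the unique
maximum.
\end{proof}

\subsection{Proof of Theorems~\ref{t:small} and~\ref{t:main}}\label{ss:main}
If there are no obstructions, then every $1$-Lipschitz map extends to the countable
set $\Z^d$, one point at a time. Otherwise, Proposition~\ref{p:key} gives an
obstruction of size at most~$2d$. This proves Theorem~\ref{t:small}.

For the ``only if'' direction of Theorem~\ref{t:main}, let $H$ be
$\Z^d$-Kirszbraun, and let the balls $B_{r_i}(v_i)$, $1\le i\le 2d$, intersect
pairwise. Rounding down, we may assume that the radii are positive integers. Let
$a_i$ be the point of norm $r_i$ on the $i$-th of the $2d$ coordinate half-axes.
For $i\ne j$ we have $d_H(v_i,v_j)\le r_i+r_j=\|a_i-a_j\|$, so the map
$a_i\mapsto v_i$ is $1$-Lipschitz. Its extension sends the origin to a vertex that
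lies in all the balls.

For the ``if'' direction, suppose that $H$ is not $\Z^d$-Kirszbraun, and take
$A$, $f$ and $b$ from Theorem~\ref{t:small}. The balls $B_{\|a-b\|}(f(a))$,
$a\in A$, have positive integer radii and no common vertex, and there are at most
$2d$ of them. For $a,a'\in A$ we have
\[
d_H\bigl(f(a),f(a')\bigr)\,\le\,\|a-a'\|\,\le\,\|a-b\|+\|a'-b\|,
\]
so the two corresponding balls meet on a shortest path from $f(a)$ to $f(a')$.
Therefore $H$ is not $(2d,2)$-Helly. \qed

\section{Applications of the proof}\label{s:appl}

\subsection{Lipschitz constants}
Since Theorem~\ref{t:small} allows any target, the version for larger Lipschitz
constants needs no separate argument.

\begin{thm}[{\cite[Thm.~4.3]{CPT}}]
Let $t$ be a positive integer and $H$ a graph. All $t$-Lipschitz maps from subsets
of $\Z^d$ to $H$ have $t$-Lipschitz extensions to $\Z^d$ if and only if any $2d$
pairwise intersecting balls, with radii that are positive multiples of~$t$, have a
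common vertex.
\end{thm}

\begin{proof}
Apply Theorem~\ref{t:small} to the space $(H,\,d_H/t)$, and multiply the radii of
all balls in~\S\ref{ss:main} by~$t$.
\end{proof}

\subsection{Other domain graphs}
For adjacent vertices $c,b$ of a graph $G$, define the \emph{half-space}
\[
W(c,b)\,=\,\{x\in G \,:\, d_G(x,c)<d_G(x,b)\}.
\]
Call $A\subset G$ \emph{separated} if for every $p\in A$ some half-space meets $A$
in exactly~$\{p\}$.

\begin{thm}\label{t:general}
Let $G$ be a finite graph in which every separated set has at most $n$ vertices,
where $n\ge2$. Then every $(n,2)$-Helly graph is $G$-Kirszbraun.
\end{thm}

\begin{proof}
Define obstructions and betweenness using $d_G$; Lemma~\ref{l:between} is
unchanged. Suppose that the target is not $G$-Kirszbraun, and let $f$ be a smallest
obstruction, with domain~$A$. Given $p\in A$, let $b$ be a bad vertex nearest
to~$p$, and let $c$ be a neighbor of $b$ nearer to~$p$. Then $f$ extends to~$c$,
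the set $S=A\cap W(c,b)$ contains~$p$, and $c$ lies between $b$ and every point
of~$S$. As in Proposition~\ref{p:key}, this forces $S=\{p\}$. So $A$ is separated
and $|A|\le n$. As in~\S\ref{ss:main}, the target is not $(n,2)$-Helly.
\end{proof}

\begin{corollary}
Let $G$ be a Cartesian product of finite trees, each with at least one edge, and
let $n$ be the total number of leaves of these trees. Then every $(n,2)$-Helly
graph is $G$-Kirszbraun.
\end{corollary}

\begin{proof}
Each half-space of $G$ is the preimage of a half-space of a factor. It suffices to
show that if $r$ points of a separated set are cut off by half-spaces of the same
factor~$T$, then $T$ has at least $r$ leaves. This is clear for $r\le2$. Two
half-spaces of a tree are nested, or cover the tree, or are disjoint. For $r\ge3$,
each of our half-spaces contains the projection of exactly one of the $r$ points,
which excludes the first two cases. So they are pairwise disjoint, and each
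contains a leaf of~$T$.
\end{proof}

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
Proposition~\ref{p:key} also holds for obstructions of finite size with domain in
$(\R^d,\ell_1)$, where a nearest bad point need not exist. Choose a bad point $b$
that differs from $p$ in the fewest coordinates. If $p_k<b_k$, obtain $c$ from $b$
by replacing $b_k$ with~$p_k$, and put $S=\{a\in A: a_k\le p_k\}$. The rest of the
proof is the same. In the continuous setting the value $2d$ matters less. Miesch
and Pav\'on~\cite{MP} proved that if, in a complete metric space, any four closed
balls with $\rho(y_i,y_j)\le r_i+r_j$ (centers $y_i$, radii $r_i$) have a common
point, then so do any finitely many such balls.

\subsection{}
Theorem~\ref{t:general} gives only a sufficient condition. For $\Z^d$, the upper
bound from half-spaces matches the lower bound from the $2d$ half-axes. It would be
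interesting to know for which other domains the two bounds agree. We have not
addressed the question from~\cite[\S6.1]{CPT} of characterizing the Kirszbraun
graphs for the hexagonal lattice.

\begin{thebibliography}{CPT19}

\bibitem[AP56]{AP}
N.~Aronszajn and P.~Panitchpakdi,
Extension of uniformly continuous transformations and hyperconvex metric spaces,
\emph{Pacific J.~Math.}~\textbf{6} (1956), 405--439.

\bibitem[BC08]{BC}
H.-J.~Bandelt and V.~Chepoi,
Metric graph theory and geometry: a survey,
in \emph{Surveys on discrete and computational geometry},
AMS, Providence, RI, 2008, 49--86.

\bibitem[CPT19]{CPT}
N.~Chandgotia, I.~Pak and M.~Tassy,
Kirszbraun-type theorems for graphs,
\emph{J.~Combin.\ Theory Ser.~B}~\textbf{137} (2019), 10--24;
numbering follows {\tt arXiv:1710.11007}.

\bibitem[Dic13]{Dic}
L.~E.~Dickson,
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct
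prime factors,
\emph{Amer.\ J.~Math.}~\textbf{35} (1913), 413--422.

\bibitem[Kir34]{Kir}
M.~Kirszbraun,
\"Uber die zusammenziehende und Lipschitzsche Transformationen,
\emph{Fund.\ Math.}~\textbf{22} (1934), 77--108.

\bibitem[MT16]{MT}
G.~Menz and M.~Tassy,
A variational principle for a non-integrable model;
{\tt arXiv:1610.08103}.

\bibitem[MP16]{MP}
B.~Miesch and M.~Pav\'on,
Ball intersection properties in metric spaces;
{\tt arXiv:1610.03307}.

\bibitem[Val45]{Val}
F.~A.~Valentine,
A Lipschitz condition preserving extension for a vector function,
\emph{Amer.\ J.~Math.}~\textbf{67} (1945), 83--93.

\end{thebibliography}

\end{document}
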